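# A Komlós–Major–Tusnády theorem for general one-dimensional diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known path-space Wasserstein rate for random walk approximations of a general one-dimensional diffusion is $h^{1/4-\varepsilon}$, where $h$ is the time step. We prove that the space-time Markov chain approximation of Anagnostakis, Lejay and Villemonais converges at rate $h^{1/2}\log^9(1/h)$ in every $p$-Wasserstein distance. No regularity of the speed measure or of the grid is required. The exponent $1/2$ is sharp. The proof gives a coupling in which the random error of the clock is absorbed by growing and shrinking excursions of all sizes.

## 1. Introduction

### The scheme

Let $X$ be a regular diffusion in natural scale on an interval $\mathbb I$, started at $x_0$, with accessible endpoints absorbing. For $U=(a,b)$, let $\tau_U$ be the exit time and put
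$$G_U(x,z)=\frac{(x\wedge z-a)(b-x\vee z)}{b-a},\qquad \chi(U)=\int_U G_U(z,z)\,m(dz),$$
with $G_U=0$ outside $U^2$. The speed measure $m$ is normalised by $E_x\tau_U=\int G_U(x,z)\,m(dz)$.

A *grid* is a locally finite set $g\subset\mathbb I$ with convex hull $\mathbb I$ and at least one interior point. The *cell* of an interior grid point is the open interval between its two neighbours. Let $\chi(g)$ be the supremum of $\chi(U)$ over cells. This quantity, also used in [2], is at most $|g|_X/4$, where $|g|_X=\sup|U|\,m(U)$ is the mesh of [1].

Let $\tau_0$ be the hitting time of $g$, let $Y_k=X_{\tau_k}$, and let $\tau_{k+1}$ be the next hitting time of $g\setminus\{Y_k\}$. Put
$$D_k=\tau_{k+1}-\tau_k,\qquad \theta_k=E[D_k\mid Y_k,Y_{k+1}],\qquad S_k=\sum_{j<k}\theta_j .$$
The *space-time Markov chain approximation* (STMCA) of [1] is $\widetilde X_t=Y_k$ for $S_k\le t<S_{k+1}$. We call $S_k$ the *clock*. Write
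$$\mathcal W_p(X,\widetilde X)=\inf\Big\|\sup_{t\le T}|X_t-\widetilde X_t|\Big\|_{L^p},$$
where the infimum is over all couplings of the two laws.

### Previous results

Étoré and Lejay [3] introduced the scheme for uniformly elliptic measurable coefficients. Under the sole condition
$$m(dx)\ge k_0(1+x^2)^{-1}dx\quad\text{for some }k_0>0,\tag{1}$$
Anagnostakis, Lejay and Villemonais [1] proved $\mathcal W_p\le C|g|_X^{\gamma}$ for all $\gamma<\frac14\wedge\frac1p$. They describe the resulting rate as optimal for $p\le4$. The recent extension to metric graphs [2] has the same exponent. For a different scheme with time step $h$, Ankirchner, Kruse and Urusov [4] obtained $h^{1/4-\varepsilon}$ for every $p$. To my knowledge this is the best rate previously proved in this generality.

These proofs embed the walk in the diffusion. The two clocks then differ by about $h^{1/2}$, and the paths by about $h^{1/4}$. For Brownian motion, the theorem of Komlós, Major and Tusnády [5] gives the much better bound $h^{1/2}\log(1/h)$. Sakhanenko [6] extended it to non-identically distributed summands. Improved couplings are also known for discretisations of equations with regular coefficients [7, 8]. These results do not apply to an arbitrary speed measure.

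### New results

**Theorem 1.** Assume (1), and let $1\le p<\infty$ and $T>0$. There are $C,h_0>0$, depending only on $p,T,k_0,x_0$, such that every grid with $\chi(g)\le h\le h_0$ satisfies
$$\mathcal W_p(X,\widetilde X)\le C\,h^{1/2}\log^9(1/h).$$

On the tuned grids of [1], where $|g|_X\le C|g|^2$ and $|g|$ is the largest cell length, this improves $|g|^{(1/2\wedge2/p)-\varepsilon}$ to $|g|\log^9(1/|g|)$. The exponent is sharp. For Brownian motion and $g=\Delta\mathbb Z$ we have $\chi(g)=\frac43\Delta^2$, while every $g$-valued process has error at least $c\Delta$.

Reflecting endpoints, sticky or not, are covered by unfolding. Reflect $m$ and $g$ across the endpoint, doubling any atom there, and do so periodically if both endpoints reflect. The reflected diffusion and its scheme [1, §2.4] are the images of the unfolded ones under a 1-Lipschitz map. The unfolded grid has $\chi\le|g|_X$.

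Theorem 1 follows from a coupling theorem that needs no growth condition and holds in every coordinate.

**Theorem 2.** There are absolute constants $c,L_0>0$ with the following property. Let $\chi(g)\le h$, let $J\subset\mathbb I$ be a bounded open interval, and let $L\ge L_0$ be an integer such that
$$\delta:=hL^{15}\le T\le he^L,\qquad |J|\,m(J)\le he^L .$$
For a continuous function $F$, put
$$\Omega_F(X)=\sup\{|F(X_s)-F(X_t)|:\ s,t\le3T,\text{ and }|s-t|\le\delta\text{ or }s,t\ge\tau_J\}.$$
Then $X$, $\widetilde X$ and copies $X^1,\dots,X^{5L}$ of $X$ can be coupled so that, with probability at least $1-e^{-cL^2}$, for every $F$,
$$\sup_{t\le T}|F(X_t)-F(\widetilde X_t)|\le\sum_{j=1}^{5L}\Omega_F(X^j).$$

Thus the error is governed by the modulus of continuity at time scale nearly $h$, rather than $h^{1/2}$.

**Corollary 3.** Let $d\mathcal X=b(\mathcal X)\,dt+\sigma(\mathcal X)\,dW$ on $\mathbb R$, with $b,\sigma,1/\sigma$ bounded and measurable. The STMCA of $\mathcal X$ on $\Delta\mathbb Z$ has $\mathcal W_p$-error $O(\Delta\log^9(1/\Delta))$ for every $p<\infty$.

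**Corollary 4.** Let $\mathbb I=[0,1]$, $0<x_0<1$ and $m((0,1))<\infty$, and assume (1). For large $N$, every step process with at most $N$ expected jumps has $\mathcal W_p$-distance at least $cN^{-1/2}$ from $X$. On a suitable grid, the STMCA has at most $N$ expected jumps and distance at most $CN^{-1/2}\log^9N$. The constants do not depend on $N$.

I do not claim that the power of the logarithm is optimal.

### Idea of the proof

We replace the holding times $D_k$ by their means in $2L$ rounds. Each round removes some centred noise from the clock, and leaves the path untouched on a family of time windows of all sizes (§6).

Inside these windows we find excursions whose durations are Gaussian and can be adjusted with little change to the path (§3, §4). We call them *reservoirs*. A reservoir with standard deviation $r$ can absorb noise of variance $hr$ at cost $\sqrt{r^2+hr}-r\le h$. Reservoirs at all scales therefore absorb all the noise of one round (§5, §7).

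In §§2–7 we work under the hypotheses of Theorem 2. The constants $c,C$ are absolute, $L$ is large, and $\beta=hL^2$. A quantity is *negligible* if it is at most $Ce^{-cL^2}$, and an event is negligible if its probability is. A union of $e^{CL}$ negligible events is negligible.

## 2. Holding times and hybrid paths

Suppose $\chi(U)\le h$, and fix one exit side. Let $v_n(x)=E_x[\tau_U^n;\text{ exit on that side}]$. Kac's formula gives $v_n=n\int G_U(\cdot,z)v_{n-1}(z)\,m(dz)$. Since $G_U(x,z)v_0(z)\le G_U(z,z)v_0(x)$, we get $v_1\le hv_0$, and then $v_n\le n!\,h^{n-1}v_1$, as in [1].

After absorption we add fictitious steps with $D_k=\theta_k=h$. Given $Y=(Y_k)$, the steps are independent and
$$\theta_k\le h,\qquad E[D_k^n\mid Y]\le n!\,h^{n-1}\theta_k .\tag{2}$$
Summing the exponential series gives
$$E[e^{\lambda(D_k-\theta_k)}\mid Y]\le e^{2\lambda^2h\theta_k}\qquad\text{for }|\lambda|\le 1/(2h).\tag{3}$$
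Likewise $E[e^{\tau_0/(2h)}\mid Y]\le2$ from any starting point. Since $\tau_k\to\infty$, also $S_k\to\infty$.

For $A\subset[0,\infty)$, define the *hybrid path* $Z^A$ by concatenating the following pieces for $k\ge0$:

- the path of $X$ on $[\tau_k,\tau_{k+1})$, if $S_k\in A$;
- the constant $Y_k$ for a time $\theta_k$, if $S_k\notin A$.

Thus $Z^\emptyset=\widetilde X$ and $Z^{[0,\infty)}=X_{\tau_0+\cdot}$. In general $Z^A=X\circ\phi_A$ for a nondecreasing $\phi_A$.

**Lemma 5.** Let $A$ be independent of $X$. Outside a negligible event the following hold.

(a) We have $\tau_0\le\beta$. For each integer $0\le j\le e^{2L}$, the block of steps with $S_k\in[j\beta,(j+1)\beta)$ lasts between $\frac34\beta$ and $\frac54\beta$, both in $X$ and in $Z^A$.

(b) Let $s,s'\le T+\delta/3$. If $|s-s'|\le\delta/3$, or if $\phi_A(s),\phi_A(s')\ge\tau_J$, then $|F(Z^A_s)-F(Z^A_{s'})|\le\Omega_F(X)$.

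*Proof.* The sum of the $\theta_k$ over a block is within $h$ of $\beta$. By (3) with $\lambda=\pm1/(64h)$, a further deviation of $\beta/8$ is negligible. This proves (a). Counting blocks then gives $|\phi_A(s)-\phi_A(s')|\le2|s-s'|+3\beta$ for $s,s'\le2T$, which implies (b). ∎

## 3. Growing an excursion

Let $N_{x,H}$ be the law of an excursion of $X$ above the *base* $x$, conditioned to have maximum, or *top*, $H$. Write $|e|$ for the duration of an excursion $e$. Its mean under $N_{x,H}$ is $2\chi((x,H))$.

We use Williams' decomposition in the following form ([9, Ch. XII, §4], [10]). Split the excursion at its maximum and read both halves away from that point. In each half, call the excursions above the running minimum the *children*. Their bases $x'$ and heights $r$ form two independent Poisson processes, each with intensity
$$dx'\,r^{-2}dr\quad\text{on }\{x<x'<x'+r<H\}.\tag{4}$$
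Given these, the children are independent with laws $N_{x',x'+r}$. This Brownian statement also holds for $X$, since $X$ is a time change of Brownian motion.

Increasing couplings of Brownian trees of different heights appear in the work of Curien, Fleurat and Twigt [11], following Luczak and Winkler [12]. We need in addition a bound on the rate at which the duration grows, uniformly in $m$.

**Proposition 6.** Let $y<H_0<H_1$ be interior points of $\mathbb I$, and let $M\ge m((y,H_1))$. There are a random *seed* $\xi$ and jointly measurable families $e(\xi,H)$ and $V(\xi,H)\ge0$, for $H\in[H_0,H_1]$, such that $e(\xi,H)$ has law $N_{y,H}$. Moreover, (a) and (b) hold for all pairs $(\xi,H)$, $(\xi,H')$ in a set of full $P\otimes\mathrm{Leb}$ measure, and (c) holds.

(a) $|e(\xi,H)|=R(\xi,H):=|e(\xi,H_0)|+\int_{H_0}^HV(\xi,a)\,da$.

(b) Let $H<H'$, $e=e(\xi,H)$ and $e'=e(\xi,H')$. For each $s\le|e|$ there is $s'\in[s,s+|e'|-|e|]$ with $e(s)=e'(s')$.

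(c) If $H$ is uniform and independent of $\xi$, then $E\exp\big(V(\xi,H)/(16M)\big)\le2$.

*Proof.* **Construction.** Attach to each finite word $u$ over $\mathbb N$ an independent Poisson process on $(0,\infty)^2\times\{\text{left},\text{right}\}$, with Lebesgue intensity on each copy. These processes form the seed. The points of the process at $u$ index the children of $u$.

The root has base $y$ and top $H$. If $u$ has base $x_u$ and top $H_u$, its child $v$ with point $(a,\eta,\text{side})$ has
$$x_v=x_u+a,\qquad H_v=x_v+\Big(\eta+\frac1{H_u-x_v}\Big)^{-1}\quad\text{if }x_v<H_u .$$
Otherwise $v$ is empty and we put $H_v=x_v$. This map sends Lebesgue measure to (4). So for each $H$ we obtain the law of the iterated Williams decomposition of $N_{y,H}$.

The bases do not depend on $H$. The tops are nondecreasing and Lipschitz in $H$, and for nonempty $v$,
$$\frac{dH_v}{dH_u}=\Big(\frac{H_v-x_v}{H_u-x_v}\Big)^2 .\tag{5}$$

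**Recovering the path.** In the iterated decomposition of an excursion, every local maximum is the top of exactly one sub-excursion $e_v$. Hence the upcrossings of $[z,z+\varepsilon]$ by $e_u$ correspond to the descendants $v$ of $u$, including $u$, with $x_v\le z$ and $H_v\ge z+\varepsilon$. Lévy's upcrossing approximation of local time and Fubini's theorem give, almost surely,
$$|e_u|=\int\liminf_n\,2^{-n}\,\#\{v\succeq u:\ x_v\le z,\ H_v\ge z+2^{-n}\}\;m(dz).\tag{6}$$

Outside its children, an excursion visits each level only finitely often. It therefore spends no time outside its children. It follows that the time before the start of $e_u$ is the sum of the durations of the earlier siblings of $u$ and of its ancestors. The time after its end is the analogous sum over later siblings.

These start and end times are dense, and at them the path equals $x_u$. So the bases, tops and sides determine the path, and this defines $e(\xi,H)$. By Fubini's theorem, all these properties hold for almost every $(\xi,H)$.

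The right side of (6) is nondecreasing in $H$, and the order of siblings does not depend on $H$. Thus the times before and after any given start or end point are both nondecreasing in $H$. This proves (b) on a dense set of times, and continuity gives the rest.

**The growth rate.** Consider the construction with base $x$ and top $H$. Fix $z\in(x,H)$, and put
$$w=\frac{z-x}{H-x},\qquad W_n^z=\sum_{|u|=n}\frac{\partial}{\partial H}G_{(x_u,H_u)}(z,z).$$
We claim that
$$\log Ee^{\lambda W^z_n}\le(\lambda+8\lambda^2)w^2\qquad\text{for }0\le\lambda\le\tfrac18 .\tag{7}$$
This holds for $n=0$ because $W^z_0=w^2$. If it holds for $n$, then the inequality $e^a-1\le a+a^2$ on $[0,1]$ gives
$$Ee^{\lambda W_n^z}-1\le(\lambda+12\lambda^2)w^2 .$$

For a child with base $x'<z$ and height $r$, write $s=z-x'$ and $b=H-x'$. The child contributes to $W^z_{n+1}$ only if $r>s$. By (5), it then contributes $r^2/b^2$ times its own $W^z_n$, whose parameter $w$ is $s/r$. The exponential formula for Poisson processes gives
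$$\begin{aligned}
\log Ee^{\lambda W^z_{n+1}}
&\le2\int_0^{z-x}ds\int_s^b\frac{dr}{r^2}\Big(\lambda\frac{s^2}{b^2}+12\lambda^2\frac{s^2r^2}{b^4}\Big)\\
&=2\int_0^{z-x}\Big(\lambda\frac sb+12\lambda^2\frac{s^2}{b^2}\Big)\frac{b-s}{b^2}\,ds
=\lambda w^2+8\lambda^2w^3 .
\end{aligned}$$
The last equality uses the variable $s/b$ and the fact that $b-s=H-z$ is constant. This proves (7).

Now let $R_n(H)=2\sum_{|u|=n}\chi((x_u,H_u))$. This is the conditional mean of $|e(\xi,H)|$ given the first $n$ generations of the seed, so it converges to $|e(\xi,H)|$ in $L^1$. It is absolutely continuous in $H$, with derivative $V_n=2\int W_n^z\,m(dz)$.

By (7) and Jensen's inequality, $Ee^{V_n/(16M)}\le e^{1/4}$. Hence a subsequence of $(V_n)$ converges weakly in $L^2(P\otimes\mathrm{Leb})$ to some $V\ge0$, and (a) follows. The bound in (c) defines a closed convex subset of $L^2$, so it passes to the weak limit. ∎

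## 4. Finding a reservoir

Fix $x\in g\cap J$ and $t\in[\beta,T]$, and put $t_*=t/L^2\ge h$. Let $U=(x-\rho,x+\rho)$ be the largest such interval with $U\subset J$ and $E_x\tau_U\le t_*$. The mean exit time is continuous in $\rho$.

A *trial of size $t$* runs $X$ from $x$ until the first time at or after $\tau_U$ at which $X\in g$. Let $\Theta$ be the sum of the $\theta_k$ over the steps completed in this period. The trial is *complete* if $\Theta$ is smaller than an independent exponential variable of mean $t$. Given the path, this has probability $e^{-\Theta/t}$.

We first check that
$$P_x(\Theta>5t)\text{ is negligible.}\tag{8}$$
Since $G_U(z,\cdot)\le2G_U(x,\cdot)$, we have $\sup_zE_z\tau_U\le2t_*$. So $P_x(\tau_U>t)$ is negligible, by the Markov property. Reaching $g$ afterwards takes time at most $\beta\le t$, outside a negligible event. On the other hand, by Lemma 5(a), $\Theta>5t$ forces a duration of at least $3t$. This proves (8).

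**Lemma 7.** If $E_x\tau_U<t_*$, then with probability at least $c$ the trial is complete and $X_{\tau_U}\notin J$.

If $E_x\tau_U=t_*$, then with extra randomness one can define an event, called *success*, of probability at least $cL^{-3}$ and with the following properties.

(a) On success the trial is complete, and its path is a concatenation $\omega^-\,e(\xi,H)\,\omega^+$. Here $e$ is a family as in Proposition 6, or its mirror image.

(b) There are a number $\sigma\ge ct/L^4$ and densities $f_\xi$ such that, if $H$ has density $f_\xi$, then $R(\xi,H)$ minus its mean has the law $\mathcal N(0,\sigma^2)$ conditioned on $[-L\sigma,L\sigma]$.

(c) Let $d$ be the total variation distance between $f_\xi$ and the law of $H$ given success and $(\omega^-,\omega^+,\xi)$. Then $E[d;\text{ success}]$ is negligible.

We call the excursion in (a) a *reservoir*.

*Proof.* In the first case $U$ shares an endpoint with $J$. The process exits there with probability $1/2$, and (8) gives the claim.

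**Choice of levels.** In the second case, put
$$B_i=\{z:\ \rho2^{-i-1}<\rho-|z-x|\le\rho2^{-i}\},\qquad\kappa_i=\rho2^{-i}m(B_i)\qquad(i\ge0).$$
Since $G_U(x,z)=(\rho-|z-x|)/2$, we have $\sum\kappa_i\ge2t_*$. Also $\sum_{i\ge2L}\kappa_i\le4^{-L}|J|m(J)\le t_*$. Choose $i$ maximising $\kappa_i$, and put $\kappa=\kappa_i\ge t_*/(2L)$ and $\ell=\rho2^{-i}$.

By symmetry, assume that at least half of the mass of $B_i$ lies in $[x,x+\rho)$. Put
$$y=x+\rho-\tfrac32\ell,\qquad H_0=y+\ell,\qquad H_1=y+\tfrac54\ell .$$
The interval $(y,H_1)$ is covered by $B_{i-1},B_i,B_{i+1}$, where $B_{-1}=\emptyset$. So Proposition 6 applies with $M=4\kappa/\ell$.

We have $m([y+\ell/2,H_0))\ge\kappa/(2\ell)$ and $\partial_HG_{(y,H)}(z,z)=(z-y)^2/(H-y)^2$. Hence $R(\xi,H_1)-R(\xi,H_0)$ has mean at least $\kappa/25$. By Proposition 6(c), its second moment is at most $C\kappa^2$. Call $\xi$ *good* if this increment is at least $\kappa/50$. By the Paley–Zygmund inequality, $\xi$ is good with probability at least $c$.

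Let $\sigma=\kappa/(100L)$. For good $\xi$, let $\gamma_\xi$ be the density of the conditioned normal law in (b), translated to the midpoint of the range of $R(\xi,\cdot)$. Its support lies in that range. Then
$$f_\xi(H)=\gamma_\xi(R(\xi,H))\,V(\xi,H)\le V(\xi,H)/\sigma$$
satisfies (b).

**Definition of success.** Let $\mathcal E$ be the event that $X$ hits $y$, then $H_0$, then $y$ again, all before $\tau_U$, and does not reach $H_1$ during the last of these three passages. In natural scale, $P(\mathcal E)\ge\frac12\cdot\frac13\cdot\frac15$.

On $\mathcal E$, write the path as $\omega^-e\,\omega^+$, where $e$ is the first excursion from $y$ that reaches $H_0$. By excursion theory, given $\mathcal E$, the excursion $e$ is independent of $(\omega^-,\omega^+)$. Its top has density $\pi(H)\propto(H-y)^{-2}$ on $[H_0,H_1]$, so $2/\ell\le\pi\le C/\ell$. After enlarging the probability space we may write $e=e(\xi,H)$, with $\xi$, $H$ and $(\omega^-,\omega^+)$ independent given $\mathcal E$.

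Put $\varepsilon=e^{-5}/(50L^3)$. If $\mathcal E$ holds, $\xi$ is good and the trial is complete, declare success with probability $1\wedge\big(\varepsilon f_\xi(H)e^{\Theta/t}/\pi(H)\big)$. Given $\mathcal E$, $\omega^\pm$ and a good $\xi$, the sub-probability density of $H$ on success is then
$$q=\min(\varepsilon f_\xi,\ \pi e^{-\Theta/t}).$$
Since $\varepsilon f_\xi\le e^{-5}\pi\,\ell V/(L^2\kappa)$, we have
$$0\le\varepsilon f_\xi-q\le\pi\,\frac{\ell V}{L^2\kappa}\,\mathbf 1\{V>L^2\kappa/\ell\text{ or }\Theta>5t\}.$$
By Proposition 6(c), (8) and the Cauchy–Schwarz inequality, $E[\varepsilon-\int q\,;\ \mathcal E,\ \xi\text{ good}]$ is negligible. This gives the lower bound on the probability of success. It also gives (c), because $d\le1-\varepsilon^{-1}\int q$ and hence $d\int q\le\varepsilon-\int q$. ∎

## 5. Absorbing noise

A *run* in a sequence is a set of consecutive terms.

**Lemma 8.** Let $(u_j)_{j\le n}$ and $(u'_j)_{j\le n}$ be nonnegative, and write $u(Q)=\sum_{j\in Q}u_j$. Suppose that $|\sqrt{u(Q)}-\sqrt{u'(Q)}|\le\eta$ for every run $Q$. Then the two sequences of independent centred normal variables with these variances can be coupled so that each difference of corresponding partial sums is centred normal with variance at most $C\eta^2\log(2n)$.

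*Proof.* Pad with zeros so that $n$ is a power of two. Expand each sequence in its weighted Haar basis, using the same independent standard normal coefficients for both. The Haar function of a dyadic run $Q$ with halves $Q_1,Q_2$ is
$$\sqrt{\frac{u(Q_1)u(Q_2)}{u(Q)}}\Big(\frac{\mathbf 1_{Q_1}}{u(Q_1)}-\frac{\mathbf 1_{Q_2}}{u(Q_2)}\Big).$$
Its inner product with $\mathbf 1_{[1,k]}$ in $\ell^2(u)$ vanishes unless $k\in Q$. If $k\in Q_1$, it equals
$$\frac{a_1^2}{\sqrt{a_1^2+a_2^2}}\cdot\frac{a_3}{\sqrt{a_1^2+a_2^2+a_3^2}},$$
where $a_1^2=u(Q_1\cap[1,k])$, $a_2^2=u(Q_1\setminus[1,k])$ and $a_3^2=u(Q_2)$. The case $k\in Q_2$ is symmetric. The constant basis function gives an expression of the form of the first factor.

The first factor is Lipschitz and at most $|a|$. The second is at most $1$ and has gradient at most $1/|a|$. So these expressions are Lipschitz in $a=(a_1,a_2,a_3)$, and they extend by continuity to vanishing variances. Each partial sum involves at most $1+\log_2n$ of them, and each changes by at most $C\eta$ when $u$ is replaced by $u'$. ∎

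We also use **Sakhanenko's theorem** [6]. Let $\zeta_j$ be finitely many independent centred variables with $E|\zeta_j|^3e^{|\zeta_j|/a}\le aE\zeta_j^2$. They can be coupled with independent centred normal variables of the same variances so that the maximal difference $\Delta$ of partial sums satisfies
$$Ee^{c\Delta/a}\le1+a^{-1}\Big(\sum E\zeta_j^2\Big)^{1/2}.$$

**Lemma 9.** Consider a finite sequence of independent variables of two kinds:

- *reservoir terms*, with law $\mathcal N(0,\sigma_j^2)$ conditioned on $[-L\sigma_j,L\sigma_j]$;
- *noise terms* $D_k-\theta_k$, where $D_k\ge0$ has mean $\theta_k$ and satisfies the bounds (2).

For a run $Q$, put $\theta(Q)=\sum_Q\theta_k$ and $\sigma(Q)=(\sum_Q\sigma_j^2)^{1/2}$. Assume that there are at most $e^{2L}$ reservoir terms, that $\sum\theta_k\le he^{2L}$, and that
$$\theta(Q)\le CL^{13}(\sigma(Q)+h)\quad\text{for every run }Q.\tag{9}$$
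Then this sequence can be coupled with a copy in which all noise terms are replaced by zero, so that outside a negligible event all corresponding partial sums differ by at most $ChL^{29/2}$.

*Proof.* Replace each noise term by $D_k\wedge\beta-E(D_k\wedge\beta)$. By (2), $E(e^{D_k/(2h)}-1)\le\theta_k/h$, so $E(D_k-\beta)^+\le C\theta_ke^{-L^2/3}$. Outside a negligible event, the sum of the absolute changes is therefore at most $h$.

Apply Sakhanenko's theorem with $a=2\beta$. It replaces the truncated noise terms by normal variables of variances at most $2h\theta_k$, with error at most $hL^4$ outside a negligible event. Removing the conditioning from the reservoir terms has negligible cost in total variation.

Merge each maximal run of noise terms into one term. By (9), the merged term has variance at most $Ch^2L^{13}$. So, outside a negligible event, all partial sums within these runs are at most $hL^8$ in absolute value.

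At most $2e^{2L}+1$ terms remain. By (9),
$$\sqrt{\sigma(Q)^2+2h\theta(Q)}-\sigma(Q)\le ChL^{13}.$$
Lemma 8 gives differences with standard deviation at most $ChL^{27/2}$. A Gaussian tail bound and a union bound finish the proof. ∎

## 6. Nested windows

**Lemma 10.** There are random sets $A_0\supset A_1\supset\dots\supset A_{2L}=\emptyset$ in $[0,\infty)$ with the following properties. Each $A_i$ is a finite union of disjoint half-open intervals, called *windows*, and each window carries a *size* in $[h/2,T]$.

(a) For $i\ge1$, there is a σ-field $\mathcal T_i$ that determines the ordered list of sizes in $A_i$, the lengths of the gaps, and the part of each gap that belongs to $A_{i-1}$ (measured from the gap's left end). Given $\mathcal T_i$, the window lengths are independent exponentials whose means are the sizes.

(b) Outside a negligible event, $A_0\supset[0,3T)$, each $A_i$ has at most $e^{2L}$ windows, and the following holds for all $i\ge1$ and $r\ge h$. If an interval $K$ meets no window of $A_i$ of size at least $r$, then $K\cap(A_{i-1}\setminus A_i)$ can be covered by $CL^4r/h$ intervals of length $h$.

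*Proof.* **Construction.** Let $A_0$ consist of $L^2$ adjacent windows of size $T$, starting at $0$, with independent exponential lengths of mean $T$. The event $A_0\not\supset[0,3T)$ is negligible.

To obtain $A_i$ from $A_{i-1}$, delete every window of size at most $h$. In a window of size $t>h$, lay down from the left end
$$\text{child }0,\ \text{spacer},\ \text{child }1,\ \text{spacer},\ \dots,$$
and cut the sequence at the right end. Spacers have length $hL^4$. Before cutting, child $j$ has an independent exponential length of mean $a_j$, where
$$a_0=t,\qquad a_j=t\wedge h2^{\nu(j)}\quad(j\ge1),$$
and $2^{\nu(j)}$ is the largest power of two dividing $j$. The children are the windows of $A_i$. Child $j$ is given the size
$$t_j=(1/t+1/a_j)^{-1}\in[a_j/2,\ a_j\wedge t/2].$$
Sizes at least halve in each round and $T\le he^L$, so $A_{2L}=\emptyset$.

**Proof of (a).** Let $\mathcal T_0$ be trivial. To obtain $\mathcal T_i$ from $\mathcal T_{i-1}$, reveal the lengths of the deleted windows. For each other window, reveal which child or spacer contains its right end, and in the case of a spacer the position within it. By induction, the lengths $l_j$ of the children then have conditional density proportional to $\prod_je^{-l_j/a_j}e^{-l_j/t}$, independently for different parents.

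**Proof of (b).** Suppose that every window of $A_{i-1}$ has length at most $L^2$ times its size. A parent of size $t$ then has children $0,\dots,n$ with $n\le t/(hL^2)$. In particular $a_j=h2^{\nu(j)}$ for $1\le j\le n$, and
$$\sum_{j=0}^nt_j\le\frac t2+2Lhn\le\frac t2\Big(1+\frac4L\Big).\tag{10}$$
So the total size does not increase from $A_{i-1}$ to $A_i$. As long as it is at most $L^2T$, there are at most $2L^2e^L\le e^{2L}$ windows. By (a), each of them violates the length bound with conditional probability $e^{-L^2}$. By induction, the length bound and (10) hold in all rounds outside a negligible event. We work outside this event.

Let $\Lambda_i$ be the least constant such that, for every run of windows of $A_i$, the total size is at most $\Lambda_i$ times the largest size. Then $\Lambda_0=L^2$.

A run of positive integers with $\max\nu(j)=v$ has fewer than $2^{v+1}$ terms and satisfies $\sum2^{\nu(j)}\le(v+1)2^v$. Together with (10), this shows that a run within a single family has total size at most $4L$ times its largest size.

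A general run consists of whole families and at most two partial ones. The largest size in a whole family is half the parent's size. Deleted windows are smaller than all parents, so inserting them between the parents does not change the largest parent size. Thus (10) gives
$$\Lambda_i\le(1+4/L)\Lambda_{i-1}+8L,$$
and so $\Lambda_i\le CL^2$ for all $i\le2L$.

Now take $K$ and $r$ as in (b). The windows of $A_{i-1}$ contained in $K$ form a run and have sizes below $2r$. Their total size is at most $CL^2r$. Each one, of size $t\ge h/2$, is covered by $3L^2t/h$ intervals of length $h$. This gives the required bound for these windows.

At most two other windows of $A_{i-1}$ meet $K$. A deleted one has length at most $hL^2$. In a subdivided one, the children $j\ge1$ that meet $K$ form a run with $h2^{\nu(j)}<2r$. There are fewer than $4r/h$ of them, so $K$ meets at most $4r/h+1$ spacers of this window. ∎

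## 7. Proof of Theorem 2

Take the sets of Lemma 10 to be independent of $X$. Fix $1\le i\le2L$. We construct two copies of the whole system, the second marked by bars, such that outside a negligible event
$$\sup_{s\le T}\big|F(Z^{A_{i-1}}_s)-F(\bar Z^{\bar A_i}_s)\big|\le\Omega_F(X)+\Omega_F(\bar X).\tag{11}$$
Below, "window" means a window of $A_i$. A step with $S_k\in A_{i-1}\setminus A_i$ is a *noise step*. These are the only steps that the two hybrids treat differently.

### Step 1: exploration

Condition on $\mathcal T_i$, and explore $X$ together with its clock in successive *moves*.

When the clock first takes a value in a given window of size $t\ge\beta$, the next move is a trial of size $t$ from the current grid point. The remaining length of the window serves as the exponential variable of §4. If the clock leaves the window during the trial, the trial is incomplete, and we end the move at that moment, which is the end of a step.

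Call a trial *final* if it starts outside $J$, in which case it has zero duration, or if the event in the first part of Lemma 7 occurs. No trials are run after a final trial. By the end of a final trial, $X$ has exited $J$.

Every other move runs $X$ to the end of the current step.

We declare two kinds of data *hidden*:

- the top $H$ in a successful trial, of which only $\omega^-,\omega^+,\xi$ and the fact of success are recorded;
- the path of a noise step, of which only the endpoints are recorded.

For all other moves we record the path and the outcome. After each move we also record the location of the clock: either the index of its window, or its gap and its position within that gap. Window lengths are not recorded. Let $\mathcal G$ be generated by $\mathcal T_i$ and all the records.

At the start of each move, $X$ restarts from a recorded grid point. If the clock is in a window, the remaining length is exponential and independent of all earlier data, hidden or recorded, by Lemma 10(a) and lack of memory. Hence the law of the next move, given all earlier data, depends only on the earlier records.

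It follows that the hidden items are independent given $\mathcal G$. Each noise step has the law of a step conditioned on its endpoints. Each top has the conditional law described in Lemma 7(c).

### Step 2: there are enough reservoirs

Call a window *useful* if it contains a successful trial, or if a final trial has occurred by its end. The first clock value at or beyond the left end of a window is within $h$ of that end. By Lemma 7, a window of size at least $\beta$ is therefore useful with probability at least $cL^{-3}$, conditionally on the past.

For each $r=2^j\beta\le2T$ with $j\ge0$, list the windows of size at least $r$ in order. The quantity $(1-cL^{-3})^{L^5}$ is negligible. So, outside a negligible event, Lemma 10(b) holds and no list contains $L^5$ consecutive windows that are not useful.

Arrange in order the noise steps and reservoirs that precede the final trial, or all of them if there is no final trial. Let $Q$ be a run in this sequence that contains a noise step. Let $r$ be the least number $2^j\beta$, $j\ge0$, that exceeds the sizes of all trials whose reservoirs belong to $Q$. Then $r\le2T$, and by Lemma 7(b),
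$$r\le\beta+CL^4\sigma(Q).$$

Consider the clock interval between the first and last noise steps of $Q$. No window of size at least $r$ in this interval is useful. So these windows cut it into at most $L^5$ pieces, and Lemma 10(b) applies to each piece. The steps whose clock values lie in one interval of length $h$ have $\sum\theta_k\le2h$. Hence
$$\theta(Q)\le CL^9r .$$
This gives (9), and also $\sum\theta_k\le CL^9T\le he^{2L}$. Thus the numerical hypotheses of Lemma 9, which are $\mathcal G$-measurable, hold outside a negligible event.

### Step 3: coupling

Give both copies the same $\mathcal T_i$ and the same records. By Lemma 7(c), summed over at most $e^{2L}$ windows, we may treat the tops as having the densities $f_\xi$, at negligible cost in probability.

Apply Lemma 9, given $\mathcal G$, to the centred durations of the reservoirs and noise steps. Use its first sequence in the unbarred copy, and its second sequence for the reservoirs of the barred copy. Sample everything else in each copy from its conditional law. Where the hypotheses of Lemma 9 fail, couple arbitrarily.

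Write $Z=Z^{A_{i-1}}$ and $\bar Z=\bar Z^{\bar A_i}$. Up to the end of the final trial, or for all time if there is none, these paths consist of corresponding pieces of three kinds:

1. identical pieces;
2. a noise step in $Z$, and the constant at its initial value in $\bar Z$, which lasts at most $h$;
3. reservoirs $e(\xi,H)$ and $e(\xi,\bar H)$ with the same seed.

Outside a negligible event, corresponding pieces start and end at times differing by at most $\delta_1=ChL^{29/2}$, and Lemma 5 holds in both copies. For large $L$ we have $3\delta_1\le\delta/3$.

Let $s\le T$ lie in one of these pieces of $\bar Z$. We claim that there are $s',s''$ within $3\delta_1$ of $s$ such that $Z_{s'}=\bar Z_{s''}$. This is immediate for the first two kinds. For the third kind, the two durations differ by at most $2\delta_1$. Apply Proposition 6(b) to the excursion with the lower top, at the time elapsed in the piece, or at its endpoint if that comes earlier. This proves the claim.

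Lemma 5(b), applied to $Z$ at $(s,s')$ and to $\bar Z$ at $(s,s'')$, now gives the bound in (11) at time $s$.

It remains to treat times after a final trial. Suppose that it ends at time $s_0$ in $Z$ and at time $\bar s_0\le s\le T$ in $\bar Z$. Then $Z_{s_0}=\bar Z_{\bar s_0}$ and $|s_0-\bar s_0|\le\delta_1$, and both diffusions have exited $J$ by the corresponding times. Lemma 5(b) applies to $Z$ at $(s,s_0)$ and to $\bar Z$ at $(s,\bar s_0)$. This proves (11).

### Step 4: gluing

By Lemmas 5(a) and 10(b), outside a negligible event $Z^{A_0}_s=X_{\tau_0+s}$ for all $s\le T$, with $\tau_0\le\beta$. So $F(Z^{A_0})$ is within $\Omega_F(X)$ of $F(X)$ on $[0,T]$. Also $Z^{A_{2L}}=\widetilde X$.

Glue the $2L$ couplings (11) along their common marginals and add the errors. This uses $4L+1\le5L$ copies of $X$, and the union of the exceptional events is negligible. ∎

## 8. Wasserstein bounds

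### Proof of Theorem 1

Constants now depend on $p,T,k_0,x_0$.

**Moments.** The time-change representation of $X$ and (1) give $d\langle X\rangle_t\le(2/k_0)(1+X_t^2)\,dt$. By Itô's formula, $\operatorname{arsinh}X$ has bounded drift and bounded quadratic variation rate. Write $X^*_t=\sup_{s\le t}|X_s|$. The Dambis–Dubins–Schwarz theorem, the Brownian modulus of continuity and Hölder's inequality give, for every $q\ge1$ and small $\delta$,
$$\|X_t^*\|_q\le C_qe^{C_qt},\qquad\Big\|\sup_{s,t\le3T,\ |s-t|\le\delta}|X_s-X_t|\Big\|_p\le C\sqrt{\delta\log(1/\delta)}.\tag{12}$$

Let $k_*$ be the last index with $S_{k_*}\le T$. By (3), $Ee^{\lambda\tau_{k_*}}\le2e^{2\lambda T}$ for $0\le\lambda\le1/(2h)$. In the original embedding, $\sup_{t\le T}|\widetilde X_t|\le X^*_{\tau_{k_*}}$. Split according to the integer part of $\tau_{k_*}$, and use the Cauchy–Schwarz inequality with $\lambda$ a large constant. For small $h$ this gives
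$$\Big\|\sup_{t\le T}|\widetilde X_t|\Big\|_{2p}\le C.\tag{13}$$

**Choice of $J$.** Put $\eta=h^{p+1}$. Call $z\in\mathbb I$ a *trap* if it is within $2\eta$ of an endpoint of $\mathbb I$, or if $m([z-\eta^2,z+\eta^2])\ge\eta^{-2}$. We claim that every trap satisfies
$$P_z\Big(\sup_{t\le3T}|X_t-z|>h\Big)\le Ch^p.\tag{14}$$

Near an endpoint, this is the maximal inequality for the distance to that endpoint, which is a nonnegative local martingale.

Otherwise let $U=(z-\eta,z+\eta)$ and $f(w)=E_we^{-\tau_U}$. Then $0\le f\le1$ and $f''=f\,m$ on $U$. By convexity, $|f'|\le2/\eta$ on the middle half of $U$. Thus $\int_{[z-\eta^2,z+\eta^2]}f\,dm\le4/\eta$, so $f\le4\eta$ at some point of this last interval. It follows that $f(z)\le6\eta$, and $P_z(\tau_U\le3T)\le6e^{3T}\eta$. This proves (14).

The traps form a closed subset of $\mathbb I$. Let $J$ be the component containing $x_0$ of the set of non-traps in $(-1/h,1/h)$, with $J=\emptyset$ if $x_0$ is a trap. Then $|J|m(J)\le Ch^{-2}\eta^{-4}$. So for small $h$, Theorem 2 applies with $L=\lceil C\log(1/h)\rceil$.

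**Conclusion.** At time $\tau_J$ the process is at a trap or at $\pm1/h$. By (12), (14) and the strong Markov property, its oscillation on $[\tau_J\wedge3T,3T]$ exceeds $2h$ with probability at most $Ch^p$. By the Cauchy–Schwarz inequality, this oscillation has $L^p$ norm at most $C\sqrt h$. Hence
$$\|\Omega_{\mathrm{id}}(X)\|_p\le C\sqrt{\delta L}=C\sqrt h\,L^8 .$$
By (12) and (13), the exceptional event of Theorem 2 contributes at most $Ce^{-cL^2/(2p)}\le C\sqrt h$. Summing over the $5L$ copies gives $\mathcal W_p\le C\sqrt h\,L^9$. ∎

### Proof of Corollary 3

Let $s$ be the scale function. Apply Theorem 2 to $X=s(\mathcal X)$, with $g=s(\Delta\mathbb Z)$ and $F=s^{-1}$. Since $\log s'$ is Lipschitz, we may take $h=C\Delta^2$.

Let $R=\log(1/h)$ and $J=s((-R,R))$. Then $|J|m(J)\le e^{CR}$, so we may take $L=\lceil CR\rceil$. Moreover $P(\tau_J\le3T)\le Ce^{-cR^2}$. The bounds (12) hold for $\mathcal X$ because its coefficients are bounded, and (13) follows as before. The conclusion of the preceding proof now applies. ∎

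### Proof of Corollary 4

**Lower bound.** Let $n_\varepsilon$ be the number of successive displacements of size $\varepsilon$ that $X$ completes by time $T$. By the Dambis–Dubins–Schwarz theorem and the law of large numbers, $\varepsilon^2n_\varepsilon\to\langle X\rangle_T>0$ in probability. So for some $a>0$ and all small $\varepsilon$, we have $P(n_\varepsilon\ge a/\varepsilon^2)\ge3/4$.

A step process at uniform distance less than $\varepsilon/2$ from $X$ jumps at least $n_\varepsilon$ times. Take $\varepsilon^2=a/(4N)$. By Markov's inequality, under any coupling the distance is at least $\varepsilon/2$ with probability at least $1/2$.

**Upper bound.** Restrict $m$ to $(0,1)$, let $M$ be its total mass, and put $h=72M/N$. Call a half-open dyadic interval $I$ *heavy* if $|I|m(I)>h$. Starting from $[0,1)$, bisect an interval whenever it, or an adjacent dyadic interval of the same length, is heavy. This process terminates. Let $g$ be the set of endpoints of the resulting intervals.

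A cell lies in the union of the larger of its two grid intervals and a neighbour of the same length. Neither of these is heavy. Thus $|g|_X\le4h$ and $\chi(g)\le h$.

The minimal heavy intervals are disjoint, and every heavy interval contains one. Therefore
$$\sum_{I\text{ grid interval}}\frac1{|I|}\le4\sum_{I\text{ bisected}}\frac1{|I|}\le12\sum_{I\text{ heavy}}\frac1{|I|}\le24\sum_{I\text{ minimal heavy}}\frac1{|I|}\le\frac{24M}h .$$
The chain $(Y_k)$ is a martingale in $[0,1]$. By Doob's upcrossing inequality, it crosses $I$ at most $3/|I|$ times on average. So the expected number of jumps is at most $72M/h=N$, and Theorem 1 gives the stated error. ∎
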